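\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Equality in the reverse Khovanskii--Teissier inequality]{A refined reverse Khovanskii--Teissier inequality and the equality case via splitting of nef classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For nef classes $A,B,C$ on a projective variety of dimension $n=k+l$, the reverse Khovanskii--Teissier inequality reads
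$$
(B^k\cdot A^l)\cdot(A^k\cdot C^l)\geq \frac{k!\,l!}{n!}(A^n)\cdot(B^k\cdot C^l).
$$
We strengthen it by an explicit sharp factor, in any characteristic, and we determine when it is an equality with non-zero sides. On a smooth variety in characteristic zero, this happens exactly when $A$ is a sum of nef classes $P$ and $Q$ such that $B+P$ and $C+Q$ have numerical dimensions $k$ and $l$. In any characteristic, it happens exactly when $(A+sB+tC)^n$ is the product of a polynomial in $s$ and a polynomial in $t$. This answers a question of Jiang and Li.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety of dimension $n=k+l$ over an algebraically closed field, where $k,l\geq1$. Given nef classes $A,B_1,\dots,B_k,C_1,\dots,C_l$ on $X$, we write
$$
\beta=B_1\cdots B_k,\qquad \gamma=C_1\cdots C_l,\qquad B=\sum_i B_i,\qquad C=\sum_j C_j.
$$
In \cite[Theorems~1.1 and~3.5]{JL}, Jiang and Li established the reverse Khovanskii--Teissier inequality
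\begin{equation}\label{eq:rKT}
(\beta\cdot A^l)\cdot(\gamma\cdot A^k)\geq\frac{k!\,l!}{n!}(A^n)\cdot(\beta\cdot\gamma)
\end{equation}
in arbitrary characteristic. On K\"ahler manifolds it is due to Lehmann and Xiao \cite{LX17}, following \cite{Xia15,Pop16}, and Dang \cite{Dan20} had an algebraic version with a smaller constant. There are now versions for Lorentzian polynomials \cite{HX} and for $m$-positive classes \cite{Li26}. Huh, Micha{\l}ek, Wang and Xiao \cite{HMWX} have placed \eqref{eq:rKT} in a family of correlation inequalities indexed by covers of multisets, where it is the case of a bipartition.

Jiang and Li showed that \eqref{eq:rKT} is strict for ample classes, described the equality case on surfaces \cite[Proposition~5.1]{JL}, and asked for a description in general. For equal $B_i$ and equal $C_j$, they suggested that an equality with non-zero sides might force the numerical dimensions to be $\nd(B)=k$ and $\nd(C)=l$, and force $A$ to be a linear combination of $B$ and $C$. To our knowledge the question has remained open for $n\geq3$; for the analogous question on the usual Khovanskii--Teissier inequality, see \cite{BFJ,Hu26}.

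In this paper we sharpen \eqref{eq:rKT} and answer this question. If the right side of \eqref{eq:rKT} is zero, equality only means that a factor on the left vanishes. So we assume throughout that
\begin{equation}\label{eq:pos}
(A^n)>0\quad\text{and}\quad(\beta\cdot\gamma)>0.
\end{equation}
For $\theta\geq0$, with $x_+=\max\{x,0\}$, put
$$
\Phi_{k,l}(\theta)=k\int_0^1s^{k-1}(1-\theta s)_+^l\,ds.
$$
This function is strictly decreasing, and $\Phi_{k,l}(0)=1$.

\begin{thm}\label{thm:ineq}
In arbitrary characteristic, we have
\begin{equation}\label{eq:main}
\Phi_{k,l}(\theta)\cdot(\beta\cdot A^l)\cdot(\gamma\cdot A^k)\geq\frac{k!\,l!}{n!}(A^n)\cdot(\beta\cdot\gamma),
\end{equation}
where $\theta\geq0$ is defined by
$$
\theta^k=\frac{(\gamma\cdot A^k)}{(\beta\cdot\gamma)}\prod_{i=1}^k\frac{(\beta\cdot B_i\cdot A^{l-1})}{(\beta\cdot A^l)}.
$$
For all $k,l$ and every $\theta\in[0,1]$, there is an example with equality in \eqref{eq:main}.
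\end{thm}

Our main result describes the equality case of \eqref{eq:rKT}.

\begin{thm}\label{thm:eq}
Consider the following conditions.
\begin{enumerate}
\item[(a)] Equality holds in \eqref{eq:rKT}.
\item[(b)] $(A^n)\cdot((A+sB+tC)^n)=((A+sB)^n)\cdot((A+tC)^n)$ for all $s,t\in\RR$.
\item[(c)] There are nef classes $P,Q$ on $X$ such that
$$
A=P+Q,\qquad \nd(B+P)=k,\qquad \nd(C+Q)=l.
$$
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item If $X$ is smooth and the characteristic is zero, then {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.
\item For any $X$ in any characteristic, {\rm(c)} implies {\rm(a)}, {\rm(a)} is equivalent to {\rm(b)}, and {\rm(a)} implies $\nd(B)=k$ and $\nd(C)=l$. The classes $P,Q$ in {\rm(c)} are unique. If $k=1$ or $l=1$, in particular if $n\leq3$, then all three conditions are equivalent.
\end{enumerate}
\end{thm}

For a singular variety in characteristic zero, (1) applies on any resolution. We do not know whether (a) implies (c) in positive characteristic when $k,l\geq2$, unless the data lift to characteristic zero (Remark~\ref{rem:lift}).

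Thus the first half of the suggestion in \cite{JL} is true. The second half fails when $n\geq3$: on $(\PP^1)^n$, let $B_1,\dots,B_k,C_1,\dots,C_l$ be the fibre classes of the $n$ projections. Then every ample class $A$ satisfies (c), and this remains so if each $B_i$ is replaced by $B$ and each $C_j$ by $C$.

The example shows that $P$ and $Q$ are in general new classes, which the proof has to construct. Since $B$ and $C$ need not be semiample, no fibration is available for this. We maximize the volume under a linear constraint depending on a parameter $t$, so that $A$ is a maximizer at $t=0$. A Gronwall argument shows that equality persists for all $t$, and $P$ and $Q$ appear as limits for $t\to\pm\infty$. The estimate behind this argument uses Hodge theory and a theorem of Fang and Ma \cite{FM}. It is the only step that needs characteristic zero.

Theorem~\ref{thm:ineq} also improves the bound of \cite[Corollary~1.3(1)]{JL} on degrees of rational maps. For a dominant rational self-map $f$ of $X$ and a nef and big class $H$, let $\deg_i(f)=(\pi_1^*H^{n-i}\cdot\pi_2^*H^i)$, where $\pi_1,\pi_2$ are the two projections from the graph of $f$.

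\begin{cor}\label{cor:dyn}
For dominant rational self-maps $f,g$ of $X$ and $1\leq k\leq n-1$,
$$
\deg_k(f\circ g)\leq\Phi_{k,n-k}(\theta)\frac{\binom nk}{(H^n)}\deg_k(f)\deg_k(g),\qquad
\theta=\frac{\deg_{k+1}(f)}{\deg_k(f)}\left(\frac{\deg_k(g)}{\deg_k(f\circ g)}\right)^{1/k},
$$
and $\Phi_{k,n-k}(\theta)<1$.
\end{cor}

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:ineq} proves Theorem~\ref{thm:ineq}. Parts (2) and (1) of Theorem~\ref{thm:eq} are proved in Sections~\ref{sec:any} and~\ref{sec:zero} respectively, and Corollary~\ref{cor:dyn} in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and conventions}
Varieties are integral. A \emph{class} is an element of the real N\'eron--Severi space $N^1(X)$. We write $D^{[j]}=D^j/j!$, which is zero for $j<0$, and we use the same notation for forms. A \emph{model} of $X$ is a normal projective variety with a birational morphism to $X$. Pull-backs to models are usually omitted from the notation.

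For homogeneous polynomials $\Theta,\Theta'$ of degree $j$ in classes, $\Theta\equiv\Theta'$ means that they have the same intersection number with every product of $n-j$ classes. The \emph{numerical dimension} $\nd(D)$ of a nef class $D$ is the largest $j$ with $D^j\not\equiv0$. As $A$ is big, $mA-D$ is pseudoeffective for any $D$ and $m\gg0$. Hence, if $\Theta$ is a product of $j$ nef classes, then
\begin{equation}\label{eq:null}
(\Theta\cdot A^{n-j})=0\iff\Theta\equiv0.
\end{equation}
So under \eqref{eq:pos} we may define, for classes $D$ on any model,
$$
u(D)=\frac{(\beta\cdot A^{l-1}\cdot D)}{(\beta\cdot A^l)},\qquad v(D)=\frac{(\gamma\cdot A^{k-1}\cdot D)}{(\gamma\cdot A^k)}.
$$

\subsection{Volumes and the Hodge index theorem}
The following facts hold in any characteristic; see \cite[\S1.6, \S2.2]{Laz}, \cite{Tak} and \cite[\S3]{LM}.

If $\Theta$ is a product of $n-2$ nef classes, then the form $(D\cdot D'\cdot\Theta)$ on $N^1(X)$ has at most one positive eigenvalue. If $X$ is smooth and $\Theta=H^{n-2}$ with $H$ ample, it is non-degenerate, and therefore the products $H^{n-1}$ span the dual of $N^1(X)$. For nef classes $M,A$ and a product $\Theta$ of $n-j$ nef classes, the sequence $(\Theta\cdot M^i\cdot A^{j-i})$ is log-concave, and
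\begin{equation}\label{eq:KT}
(\Theta\cdot M^j)\cdot(\Theta\cdot A^j)^{j-1}\leq(\Theta\cdot M\cdot A^{j-1})^j.
\end{equation}
\emph{Siu's inequality} says that $\vol(M-D)\geq(M^n)-n(M^{n-1}\cdot D)$ for nef $M,D$. \emph{Fujita's approximation theorem} says that the volume of a big class $D$ is the supremum of $(M^n)$ over nef classes $M$ on models with $D-M$ pseudoeffective. Applying \eqref{eq:rKT} and \eqref{eq:KT} to such $M$, we get
\begin{equation}\label{eq:big}
\frac{\vol(D)}{n!}(\beta\cdot\gamma)\leq(\beta\cdot A^{[l]})\cdot(\gamma\cdot A^{[k]})\cdot u(D)^l\,v(D)^k
\end{equation}
for every big class $D$ on $X$ or on a model.

\subsection{Equations of Monge--Amp\`ere type}
Let $Y$ be a smooth complex projective variety of dimension $n$ and let $M$ be an ample class. Besides the Calabi--Yau theorem \cite{Yau}, we use the next two results.

\begin{thm}[{\cite[Theorem~1.10]{FM}}]\label{thm:FM}
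Let $1\leq j_0<n$, and let $\Psi_j$ $(j_0\leq j\leq n)$ be smooth closed positive $(j,j)$-forms, possibly zero for $j>j_0$, with $\Psi_{j_0}\geq\omega_0^{j_0}$ for some K\"ahler form $\omega_0$. Suppose that for each subvariety $V\subset Y$ of dimension $d$, the number
$$
\int_V\Big(M^{[d]}-\sum_j[\Psi_j]\cdot M^{[d-j]}\Big)
$$
is positive if $d<n$ and zero if $d=n$. Then $M$ contains a K\"ahler form $\omega$ with $\omega^{[n]}=\sum_j\Psi_j\wedge\omega^{[n-j]}$.
\end{thm}

\begin{thm}[{\cite{BDPP}, \cite[Corollary~A]{WN}; see also \cite{Tom,FX}}]\label{thm:bal}
Let $\zeta\in H^{n-1,n-1}(Y,\RR)$ be a real linear combination of classes of curves which is non-negative on all effective divisors. Then $\zeta$ lies in the closure of the open convex cone of classes of smooth closed strictly positive $(n-1,n-1)$-forms.
\end{thm}

At a point, a Hermitian form can be written as $\omega=e_1+\dots+e_n$ with each $e_j$ positive of rank one. We normalize norms so that the products $e_I=\bigwedge_{j\in I}e_j$ are orthonormal. Then $*e_I=e_{I^c}$ and $\Lambda e_I=\sum_{j\in I}e_{I\setminus\{j\}}$, where $\Lambda$ is the contraction with $\omega$. If $\omega\in M$ is K\"ahler and $h$ is the harmonic representative of $D\in H^{1,1}(Y,\RR)$, then $\Lambda h$ is constant and $h^2\wedge\omega^{[n-2]}=((\Lambda h)^2-|h|^2)\omega^{[n]}$. Hence
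$$
\|D\|_M^2:=\int_Y|h|^2\omega^{[n]}=\frac{(D\cdot M^{[n-1]})^2}{(M^{[n]})}-(D^2\cdot M^{[n-2]}).
$$
This norm does not depend on $\omega$ and is continuous in $M$.

\section{The refined inequality via Okounkov bodies}\label{sec:ineq}

The proof of \eqref{eq:rKT} in \cite{JL} encloses an Okounkov body in a product. We keep their estimate for its projection, and we take into account that the fibres shrink away from the origin. The case $k=1$ is a variant of the Diskant inequality \cite[Theorem~F]{BFJ}.

\subsection{Proof of the inequality in Theorem~\ref{thm:ineq}}
The number $\theta$ does not change when a class is rescaled, and both sides of \eqref{eq:main} are continuous under \eqref{eq:pos}. So we may assume that the field is uncountable, that $A$ is very ample, and that the $B_i$ and $C_j$ are very general very ample divisors. Choose an admissible flag with $X_i=B_1\cap\dots\cap B_i$ for $i\leq k$, and put $Y=X_k$. Let $\Delta\subset\RR^n_{\geq0}$ be the Okounkov body of $A$, which has volume $(A^{[n]})$, and let $\Sigma\subset\RR^k_{\geq0}$ be its projection to the first $k$ coordinates.

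Let $Z=C_1\cap\dots\cap C_l$. By \cite[Proposition~3.2]{JL}, $\Sigma$ is contained in each of the $(\beta\cdot\gamma)$ multipoint Okounkov bodies of $(1+\frac1m)A|_Z$, for every $m\geq1$. Their volumes add up to $(1+\frac1m)^k(\gamma\cdot A^{[k]})$ by \cite{Tru} and \cite[\S2.5]{JL}. Therefore
\begin{equation}\label{eq:proj}
\vol_{\RR^k}(\Sigma)\leq(\gamma\cdot A^{[k]})/(\beta\cdot\gamma).
\end{equation}

For $\nu\in\RR^n$ put $D_\nu=(A-\sum_{i\leq k}\nu_iB_i)|_Y$. If $\nu$ is the valuation vector of a member of $|A|_{\mathbb Q}$, then by definition $(\nu_{k+1},\dots,\nu_n)$ is the valuation vector of a member of $|D_\nu|_{\mathbb Q}$. So $D_\nu$ is pseudoeffective, and $(\nu_{k+1},\dots,\nu_n)$ lies in the Okounkov body of $D_\nu+\eps A|_Y$ for every rational $\eps>0$. The Okounkov bodies of big classes on $Y$ are the fibres of a closed convex cone \cite[Theorem~B]{LM}, so both statements hold for all $\nu\in\Delta$. By Fujita's theorem and \eqref{eq:KT} on $Y$,
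$$
\vol_Y(D_\nu+\eps A|_Y)\leq(\beta\cdot A^l)\Big(1+\eps-\sum_{i\leq k}u(B_i)\nu_i\Big)^l.
$$
Letting $\eps\to0$ and integrating over $\Sigma$, we obtain
$$
(A^{[n]})\leq(\beta\cdot A^{[l]})\int_\Sigma\varphi,\qquad\text{where }\ \varphi(\nu)=\Big(1-\sum_{i\leq k}u(B_i)\nu_i\Big)_+^l.
$$
The simplex $\Sigma_0=\{\nu\in\RR_{\geq0}^k\mid\sum u(B_i)\nu_i\leq\theta\}$ has volume equal to the right side of \eqref{eq:proj}. Every value of $\varphi$ on $\Sigma_0$ is at least every value on $\RR^k_{\geq0}\setminus\Sigma_0$. Hence
$$
\int_\Sigma\varphi\leq\int_{\Sigma_0}\varphi=\frac{(\gamma\cdot A^{[k]})}{(\beta\cdot\gamma)}\Phi_{k,l}(\theta),
$$
which proves \eqref{eq:main}. \qed

\subsection{Sharpness}
Let $X$ be the blow-up of $\PP^n$ along a linear $\PP^{k-1}$. Let $H$ and $L$ be the pull-backs of the hyperplane classes of $\PP^n$ and $\PP^l$. Then $(H^j\cdot L^{n-j})$ is $1$ for $j\geq k$ and $0$ otherwise. Take $B_i=H$, $C_j=L$ and $A=\tau H+(1-\tau)L$ with $0<\tau\leq1$. Then $(\beta\cdot\gamma)=(\beta\cdot A^l)=1$, $(\gamma\cdot A^k)=\tau^k$, $\theta=\tau$, and
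$$
(A^n)=\sum_{j\geq k}\binom nj\tau^j(1-\tau)^{n-j}=k\binom nk\int_0^\tau s^{k-1}(1-s)^l\,ds=\binom nk\tau^k\Phi_{k,l}(\tau).
$$
So \eqref{eq:main} is an equality. For $\theta=0$, use the example on $(\PP^1)^n$ from the introduction.

\section{The equality case in arbitrary characteristic}\label{sec:any}

When (a) holds, we can rescale the classes so that
\begin{equation}\label{eq:norm}
(A^{[n]})=(\beta\cdot A^{[l]})=(\gamma\cdot A^{[k]})=(\beta\cdot\gamma)=1.
\end{equation}

\subsection{The first variation}
The first lemma is a form of an observation of Dinh and Sibony \cite[\S3]{DS}.

\begin{lem}\label{lem:prop}
Let $D$ be a nef class with $(B+D)\cdot\beta\equiv0$. Then $\nd(B+D)=k$, and $D^k\equiv\lambda\beta$ for some $\lambda\geq0$.
\end{lem}

\begin{proof}
Let $L,L_1,\dots,L_k$ be nef with $L_1\cdots L_k\not\equiv0$ and $L\cdot L_1\cdots L_k\equiv0$. We claim that $L\cdot L_2\cdots L_k\equiv\lambda L_1\cdots L_k$ for some $\lambda\geq0$. For ample $H_1,\dots,H_l$, consider the form
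$$
q(E,E')=(E\cdot E'\cdot L_2\cdots L_k\cdot H_2\cdots H_l),
$$
and put $\lambda=q(L,H_1)/q(L_1,H_1)$. The class $L-\lambda L_1$ is orthogonal to $H_1$, and it has non-negative square because $q(L,L_1)=0$. As $q(H_1,H_1)>0$, the Hodge index theorem puts it in the kernel of $q$. So $\lambda$ does not depend on $H_1$. By symmetry it depends on none of the $H_j$, and the claim follows.

Use the claim to replace $B_1,\dots,B_k$ in turn by $D+\eps B$, where $\eps>0$. No intermediate product is $\equiv0$, since $D+\eps B-\eps B_i$ is nef. So $(D+\eps B)^k\equiv\lambda_\eps\beta$ with $\lambda_\eps>0$. Take $\eps=1$ for the first assertion and let $\eps\to0$ for the second.
\end{proof}

Let $\Theta$ be a product of $r$ nef classes on a variety of dimension $n+r$. It is a limit of positive multiples of classes of integral complete intersections. So \eqref{eq:rKT} remains true if $\Theta$ is inserted in every intersection number. We refer to this as \eqref{eq:rKT} \emph{on $\Theta$}, and we note that it is trivially true for $k=0$.

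\begin{lem}\label{lem:var}
Suppose that \eqref{eq:rKT} on $\Theta$ is an equality with non-zero sides. Then for every class $D$, with all intersection numbers taken on $\Theta$,
$$
\frac{(A^{[n-1]}\cdot D)}{(A^{[n]})}=l\,u(D)+k\,v(D).
$$
\end{lem}

\begin{proof}
By linearity we may assume that $D$ is nef. On any subvariety of dimension $n$ we have $\vol(A+tD)\geq(A^n)+nt(A^{n-1}\cdot D)$ for all real $t$; for $t<0$ this is Siu's inequality. Combine this with \eqref{eq:big} on complete intersections approximating $\Theta$. In the limit, for all $t$ near $0$,
$$
1+t\frac{(A^{[n-1]}\cdot D)}{(A^{[n]})}\leq(1+t\,u(D))^l(1+t\,v(D))^k.
$$
The two sides agree at $t=0$, hence so do their derivatives.
\end{proof}

\begin{prop}\label{prop:factor}
Assume {\rm(a)}. Then $B\cdot\beta\equiv0$, $C\cdot\gamma\equiv0$, $\nd(B)=k$ and $\nd(C)=l$. Up to $\equiv$, the products $B^k$ and $C^l$ are positive multiples of $\beta$ and $\gamma$. Moreover, $A+sB+tC$ satisfies {\rm(a)} for all $s,t\geq0$, and {\rm(b)} holds.
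\end{prop}

\begin{proof}
Assume \eqref{eq:norm}. Inequality \eqref{eq:rKT} on $\Theta=B_i$, applied to the remaining classes, says that $(A^{[n-1]}\cdot B_i)\leq k\,v(B_i)$. By Lemma~\ref{lem:var}, the left side equals $l\,u(B_i)+k\,v(B_i)$. So $u(B_i)=0$, and $B\cdot\beta\equiv0$ by \eqref{eq:null}. Likewise $C\cdot\gamma\equiv0$. Lemma~\ref{lem:prop} now gives the assertions on $\nd(B)$, $\nd(C)$, $B^k$ and $C^l$.

After rescaling $B$ and $C$, we may therefore take $\beta=B^k$ and $\gamma=C^l$. We claim that
\begin{equation}\label{eq:ind}
(B^i\cdot A^{[n-i]})=(B^i\cdot\gamma\cdot A^{[k-i]})\qquad(0\leq i\leq k).
\end{equation}
For $i=0$ this is \eqref{eq:norm}. For $i<k$, it says that \eqref{eq:rKT} on $\Theta=B^i$ is an equality for $B^{k-i}$ and $C^l$, and the sides are non-zero by \eqref{eq:null}. Since $B^{k+1}\equiv0$, Lemma~\ref{lem:var} with $D=B$ then gives \eqref{eq:ind} for $i+1$.

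It follows that $((A+sB)^{[n]})=(\gamma\cdot(A+sB)^{[k]})$, while $(\beta\cdot(A+sB)^{[l]})=1$. So $A+sB$ satisfies (a). The same argument, applied to $A+sB$ and $C$, shows that $A+sB+tC$ satisfies (a). Explicitly,
$$
((A+sB+tC)^{[n]})=(\gamma\cdot(A+sB)^{[k]})\cdot(\beta\cdot(A+tC)^{[l]}),
$$
which implies (b).
\end{proof}

\subsection{A criterion for nefness}

\begin{lem}\label{lem:nef}
Let $X$ be smooth. Let $P_j,Q_j$ be nef classes on models $g_j\colon Y_j\to X$, and put $M_j=P_j+Q_j$. Suppose that
$$
\liminf_j(M_j^n)\geq(A^n)\geq\limsup_j(M_j\cdot A^{n-1}).
$$
Then, along a subsequence, $g_{j*}P_j$ and $g_{j*}Q_j$ converge to nef classes $P$ and $Q$ with $P+Q=A$.
\end{lem}

\begin{proof}
By log-concavity, $(M_j^i\cdot A^{n-i})\to(A^n)$ for every $i$. Let $\pi\colon X'\to X$ be a smooth model and let $H$ be ample on $X'$. Passing to higher models, we may assume that $g_j=\pi\circ g_j'$. Apply Theorem~\ref{thm:ineq} with $k=1$ and with $M_j,A,H^{n-1}$ in place of $A,\beta,\gamma$. Since $\Phi_{1,n-1}(\theta)=(1-(1-\theta)_+^n)/(n\theta)$, this gives
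$$
1-(1-u_jr_j)_+^n\geq\frac{u_j(M_j^n)}{(A\cdot M_j^{n-1})},\qquad
u_j=\frac{(A^2\cdot M_j^{n-2})}{(A\cdot M_j^{n-1})},\quad r_j=\frac{(M_j\cdot H^{n-1})}{(A\cdot H^{n-1})}.
$$
Both $u_j$ and the right side of the inequality tend to $1$, so $\liminf r_j\geq1$. Exchanging $A$ and $M_j$ gives $r_j\to1$. As $H$ is arbitrary, $g'_{j*}M_j\to\pi^*A$. In particular $g_{j*}M_j\to A$. So the pseudoeffective classes $g_{j*}P_j$ and $g_{j*}Q_j$ are bounded, and along a subsequence they converge to classes $P,Q$ with sum $A$.

By the negativity lemma \cite[Lemma~3.39]{KM}, the classes $\pi^*g_{j*}P_j-g'_{j*}P_j$ and $\pi^*g_{j*}Q_j-g'_{j*}Q_j$ are effective. Their sum tends to $0$, hence so does each. Thus $g'_{j*}P_j\to\pi^*P$. For every prime divisor $E$ on $X'$, we get
$$
(\pi^*P\cdot E\cdot H^{n-2})=\lim_j(P_j\cdot g_j'^*E\cdot g_j'^*H^{n-2})\geq0.
$$
Given a curve $\Gamma\subset X$, blow up points until it becomes smooth, and then blow up its strict transform. This gives a smooth $X'$ and a prime divisor $E$ with $\pi(E)=\Gamma$. Then $\pi_*(E\cdot H^{n-2})$ is a positive multiple of $\Gamma$, so $(P\cdot\Gamma)\geq0$. The same holds for $Q$.
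\end{proof}

\subsection{Proof of Theorem~\ref{thm:eq}(2)}
Proposition~\ref{prop:factor} shows that (a) implies (b) and the assertion on numerical dimensions.

Assume (b). The left side has total degree at most $n$. The right side has total degree $\nd(B)+\nd(C)$, where $\nd(B)\geq k$ and $\nd(C)\geq l$. So $\nd(B)=k$ and $\nd(C)=l$. By Lemma~\ref{lem:prop}, $B^k$ and $C^l$ are positive multiples of $\beta$ and $\gamma$ up to $\equiv$. Comparing the coefficients of $s^kt^l$ gives (a).

Assume (c). Then $(B+P)\cdot\beta\equiv0$ and $(C+Q)\cdot\gamma\equiv0$, so $P^{[k]}\equiv\lambda\beta$ and $Q^{[l]}\equiv\lambda'\gamma$ by Lemma~\ref{lem:prop}. Hence
$$
(A^{[n]})=\lambda\lambda'(\beta\cdot\gamma),\qquad(\beta\cdot A^{[l]})=\lambda'(\beta\cdot\gamma),\qquad(\gamma\cdot A^{[k]})=\lambda(\beta\cdot\gamma),
$$
which gives (a).

Equality and nefness of classes can be checked on an alteration \cite{dJ}. So for the remaining assertions we may assume that $X$ is smooth and that \eqref{eq:norm} holds. Let $A=P'+Q'$ be a second decomposition as in (c), and put $M=P+Q'$. Then $(M^{[n]})\geq(P^{[k]}\cdot Q'^{[l]})=1$. Also $u(M)=v(M)=1$, so $(M\cdot A^{[n-1]})=n$ by Lemma~\ref{lem:var}. Lemma~\ref{lem:nef} for constant sequences gives $P+Q'=A$, which proves uniqueness.

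Finally, assume (a) and $k=1$; the case $l=1$ is symmetric. We show that $Q=A-\frac{(A^n)}{n(A^{n-1}\cdot B)}B$, which is $A-B$ under \eqref{eq:norm}, is nef. Let $0<t_j<1$ tend to $1$. Siu's inequality gives $\vol(A-t_jB)\geq n!(1-t_j)$. So there are nef classes $Q_j$ on models with $A-t_jB-Q_j$ pseudoeffective and $(Q_j^{[n]})\geq t_j(1-t_j)$. As $(\gamma\cdot Q_j)\leq1-t_j$, inequality \eqref{eq:rKT} gives
$$
((B+Q_j)^{[n]})\geq(B\cdot Q_j^{[n-1]})\geq\frac{(Q_j^{[n]})}{(\gamma\cdot Q_j)}\geq t_j.
$$
Moreover $((B+Q_j)\cdot A^{[n-1]})\leq n+1-t_j$. By Lemma~\ref{lem:nef} with $P_j=B$, the class $Q$ is nef. Since $(Q\cdot\gamma)=0$, Lemma~\ref{lem:prop} yields (c). \qed

\section{The equality case in characteristic zero}\label{sec:zero}

In this section $X$ is smooth and (a) holds. By Proposition~\ref{prop:factor}, after rescaling we may assume that $\beta=B^k$, $\gamma=C^l$ and \eqref{eq:norm} holds.

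\subsection{A family of extremal problems}
For $t\in\RR$ put $a=e^{lt}$ and $b=e^{-kt}$, so that $a^kb^l=1$. Define
$$
\xi_t=a^{-1}\gamma\cdot A^{[k-1]}+b^{-1}\beta\cdot A^{[l-1]},\qquad
m(t)=\inf\{(\xi_t\cdot D)\mid D\in N^1(X),\ \vol(D)=n!\}.
$$
Extremal problems of this kind were studied by Lehmann and Xiao \cite{LX19}. We have $(\xi_t\cdot D)=k\,v(D)/a+l\,u(D)/b$. So \eqref{eq:big} and the AM--GM inequality give $m(t)\geq n$, and $D=A$ gives $m(0)=n$. Push-forward does not decrease volumes. Together with Fujita's theorem, this shows that $m(t)$ is also the infimum of $(\xi_t\cdot N)$ over nef classes $N$ on models with $(N^{[n]})=1$.

The next statement holds in any characteristic.

\begin{prop}\label{prop:crit}
If $m(t)=n$ for all $t$, then $A=P+Q$ with $P,Q$ nef, $P\cdot\beta\equiv0$ and $Q\cdot\gamma\equiv0$.
\end{prop}

\begin{proof}
For $t=j\in\mathbb Z_{>0}$, choose a nef class $N_j$ on a model with $(N_j^{[n]})=1$ and $(\xi_t\cdot N_j)\leq n+1/j$. As $(v(N_j)/a)^k(u(N_j)/b)^l\geq1$, both $v(N_j)/a$ and $u(N_j)/b$ tend to $1$. So $P_j=N_j/v(N_j)$ satisfies
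$$
v(P_j)=1,\qquad u(P_j)\to0,\qquad(P_j^{[n]})/u(P_j)^l\to1.
$$
Taking $t=-j$, we similarly find nef classes $Q_j$ with $u(Q_j)=1$, $v(Q_j)\to0$ and $(Q_j^{[n]})/v(Q_j)^k\to1$. On a common model, two applications of \eqref{eq:rKT} and then \eqref{eq:KT} give
$$
(P_j^{[k]}\cdot Q_j^{[l]})\geq\frac{(P_j^{[n]})}{(\beta\cdot P_j^{[l]})}(\beta\cdot Q_j^{[l]})
\geq\frac{(P_j^{[n]})}{(\beta\cdot P_j^{[l]})}\cdot\frac{(Q_j^{[n]})}{(\gamma\cdot Q_j^{[k]})}
\geq\frac{(P_j^{[n]})}{u(P_j)^l}\cdot\frac{(Q_j^{[n]})}{v(Q_j)^k}.
$$
Hence $\liminf((P_j+Q_j)^{[n]})\geq1$. By Lemma~\ref{lem:var}, $((P_j+Q_j)\cdot A^{[n-1]})\to n$. Lemma~\ref{lem:nef} gives nef classes $P,Q$ with sum $A$ and $u(P)=v(Q)=0$. We conclude by \eqref{eq:null}.
\end{proof}

\subsection{Approximate minimizers}
In this subsection and the next, the base field is $\mathbb C$. The two lemmas below produce ample classes which nearly satisfy the Euler--Lagrange equation for $m(t)$, with an error that is small in the Hodge norm.

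\begin{lem}\label{lem:approx}
For $t\in\RR$ and $\eps>0$, there is an ample class $N$ on a smooth model $Y$ such that $(N^{[n]})=1$, $(\xi_t\cdot N)\leq m(t)+\eps$, and
$$
(N^{[n-1]}\cdot E)\geq\frac n{m(t)+\eps}(\xi_t\cdot E)\quad\text{for every prime divisor }E\subset Y.
$$
\end{lem}

\begin{proof}
By \cite[Theorems~A and~B]{BFJ}, $\vol$ is $C^1$ on the big cone, with differential $n\langle D^{n-1}\rangle$ at $D$. Moreover, for rational $D$ and a prime divisor $E$, the number $\langle D^{n-1}\rangle\cdot E$ is the restricted volume $\vol_{X|E}(D)$.

Let $H$ be ample and put $\xi'=\xi_t+\eta H^{n-1}$. For small $\eta>0$, the infimum $m'$ of $\xi'$ on $\{\vol=n!\}$ is less than $m(t)+\eps$. It is attained at some $D_0$ by compactness, and differentiation gives $\langle D_0^{n-1}\rangle=(n!/m')\xi'$. Because of the term $\eta H^{n-1}$, every rational $D$ close to $D_0$ satisfies
$$
\vol_{X|E}(D)\geq\frac{n!}{m'}(\xi_t\cdot E)\quad\text{for all prime divisors }E\subset X.
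$$

We now use the approximation of \cite{DEL}; see \cite[\S\S11.1--11.2]{Laz}. There is a very ample divisor $H_0$ with the following properties for all divisible $j$. The asymptotic multiplier ideal $\mathcal J=\mathcal J(\|jD\|)$ makes $\OO_X(jD+H_0)\otimes\mathcal J$ globally generated, and for all $i\geq1$ the base ideal of $|ijD|$ lies in $\mathcal J^i$. Let $Y$ be a log resolution of $\mathcal J$, write $\mathcal J\OO_Y=\OO_Y(-F)$, and put $L=D+(H_0-F)/j$. Then $L$ is nef and $(\xi_t\cdot L)\leq(\xi_t\cdot(D+H_0/j))$.

Dividing by the equation of $iF$ and multiplying by the $i$-th power of a section of $H_0$ embeds $H^0(X,ijD)$ in $H^0(Y,ijL)$. So $\vol(D)\leq(L^n)\leq\vol(D+H_0/j)$. Given a prime divisor $E\subset X$, choose that section of $H_0$ to be non-zero on $E$. Then sections which are linearly independent on $E$ remain so on its strict transform $\tilde E$. Thus
$$
(L^{[n-1]}\cdot\tilde E)\geq\frac{\vol_{X|E}(D)}{(n-1)!}\geq\frac n{m'}(\xi_t\cdot\tilde E).
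$$
On exceptional divisors $\xi_t$ vanishes. To obtain $N$, take $D$ close to $D_0$ and $j$ large, add a small ample class to $L$, and rescale.
\end{proof}

\begin{lem}\label{lem:L2}
Let $M$ be an ample class on a smooth model $Y$. Let $\zeta$ be a real linear combination of classes of curves with $0\leq(\zeta\cdot E)\leq(M^{[n-1]}\cdot E)$ for all prime divisors $E$. Then
$$
(\zeta\cdot D)^2\leq2n(\zeta\cdot M)\|D\|_M^2\qquad\text{for all }D\in H^{1,1}(Y,\RR).
$$
\end{lem}

\begin{proof}
Let $0<\eps<1$. By Theorem~\ref{thm:bal}, $\zeta'=\zeta+\eps M^{[n-1]}$ contains a closed strictly positive form $\psi$. We have $(\zeta'\cdot M)<2n(M^{[n]})$ and $(\zeta'\cdot E)<2n(M^{[n-1]}\cdot E)$ for all $E$. So Theorem~\ref{thm:FM} gives a K\"ahler form $\omega\in M$ with
$$
\omega^{[n]}=\frac1{2n}\psi\wedge\omega+\Psi_n,
$$
where $\Psi_n$ is a positive volume form of the appropriate mass. Then $|\psi|\leq\psi\wedge\omega/\omega^{[n]}\leq2n$ pointwise, so $\int_Y|\psi|^2\omega^{[n]}\leq2n(\zeta'\cdot M)$. Pair $\psi$ with the harmonic representative of $D$, apply the Cauchy--Schwarz inequality, and let $\eps\to0$.
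\end{proof}

\subsection{The key estimate}
If the splitting exists, then $aP+bQ$ is a minimizer for $m(t)$. The next proposition constructs a substitute for the class $aP$. Its first step adapts the pointwise method of \cite{Pop16,LX17}, with an equation chosen to give uniform bounds.

\begin{prop}\label{prop:key}
Suppose that $A-\rho B$ and $A-\rho C$ are nef for some $0<\rho\leq1$, and let $|t|\leq T$. Let $N$ be an ample class on a smooth model $Y$ with $(N^{[n]})=1$. Put
$$
\sigma_1=k\Big(\frac{v(N)}a-1\Big),\qquad\sigma_2=l\Big(\frac{u(N)}b-1\Big),\qquad\delta=\sigma_1+\sigma_2=(\xi_t\cdot N)-n\geq0.
$$
If $\delta\leq1$, then there is $D\in H^{1,1}(Y,\RR)$ such that
$$
\|D\|_{A+N}\leq K,\qquad|(D\cdot\xi_t)|\leq K,\qquad\big|(D\cdot(N^{[n-1]}-\xi_t))+\sigma_1\big|\leq K\delta,
$$
where $K$ depends only on $n,\rho,T$.
\end{prop}

\begin{proof}
For $\eta>0$, consider the ample classes $A_\eta=A+\eta N$, $B_\eta=B+\eta N$ and $C_\eta=C+\eta N$ on $Y$. We keep $Y,N,t$ fixed. We write $o(1)$ for a quantity tending to $0$ with $\eta$, uniformly on the set in question. We write $O(\epsilon)$ for a quantity of absolute value at most $K\epsilon+o(1)$, where $K$ denotes various constants depending only on $n,\rho,T$.

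\smallskip
\emph{Step 1. A metric in $A_\eta$ which nearly splits.}
Choose K\"ahler forms $\omega_B\in B_\eta$ and $\omega_C\in C_\eta$, and put $\hat\beta=\omega_B^k$, $\hat\gamma=\omega_C^l$ and $\kappa=\frac14(\rho/n)^n$. Since $A_\eta-\rho B_\eta$ and $A_\eta-\rho C_\eta$ are nef, each subvariety $V$ of dimension $d$ satisfies
$$
\kappa\big((B_\eta^k\cdot A_\eta^{[d-k]}+C_\eta^l\cdot A_\eta^{[d-l]})\cdot V\big)\leq\tfrac12(A_\eta^{[d]}\cdot V).
$$
So Theorem~\ref{thm:FM} gives a K\"ahler form $\alpha\in A_\eta$ with
$$
\alpha^{[n]}=\kappa(\hat\beta\wedge\alpha^{[l]}+\hat\gamma\wedge\alpha^{[k]})+\kappa_\eta\,\hat\beta\wedge\hat\gamma.
$$
Here $\kappa_\eta>0$ is determined by integration, and $\kappa_\eta\to1-2\kappa$ by \eqref{eq:norm}. Let $\mu=\alpha^{[n]}$, and let $x,y,z$ be the densities of $\hat\beta\wedge\alpha^{[l]}$, $\hat\gamma\wedge\alpha^{[k]}$, $\hat\beta\wedge\hat\gamma$ with respect to $\mu$. The $\mu$-integrals of $1,x,y,z$ all tend to $1$, and
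\begin{equation}\label{eq:xyz}
\kappa(x+y)+\kappa_\eta z=1.
\end{equation}

At each point, diagonalize $\omega_B$ with respect to $\alpha=\sum e_j$, with eigenvalues in decreasing order. Then $\hat\beta=\sum_{|I|=k}\beta_Ie_I$ with $\beta_I\geq0$ and $\sum\beta_I=x$. The same applies to $\hat\gamma$ in its own frame. With respect to $\alpha$, we thus have
\begin{equation}\label{eq:bound}
|\hat\beta|\leq x\leq1/\kappa,\qquad|\hat\gamma|\leq y\leq1/\kappa,\qquad z=\langle\hat\beta,*\hat\gamma\rangle\leq xy.
\end{equation}
Put $w=(x+y)/2$. Then $1\leq2\kappa w+\kappa_\eta w^2$, so $w\geq1-o(1)$ everywhere. As $\int w\mu\to1$, it follows that $w\to1$ in $L^1(\mu)$. By \eqref{eq:xyz} the same holds for $z$, and it holds for $x$ and $y$ because $(x-y)^2\leq4(w^2-z)$. Hence there is an open set $G\subset Y$, with $\mu(Y\setminus G)=o(1)$, on which $x,y,z$ are all $1+o(1)$.

On $G$ we have $|\hat\beta-*\hat\gamma|^2\leq x^2+y^2-2z=o(1)$. The largest coefficient of $\hat\beta$ satisfies
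$$
\beta_{\{1,\dots,k\}}\geq|\hat\beta|^2/x\geq z^2/(xy^2)=1+o(1).
$$
In particular, for small $\eta$ the $k$-th and $(k+1)$-th eigenvalues of $\omega_B$ are distinct on $G$. So $p=e_1+\dots+e_k$ and $q=\alpha-p$ are well-defined continuous forms on $G$, and
\begin{equation}\label{eq:split}
\hat\beta=p^{[k]}+o(1),\qquad\hat\gamma=q^{[l]}+o(1)\qquad\text{on }G.
\end{equation}

\smallskip
\emph{Step 2. A metric in $N$ close to $ap+bq$.}
By the Calabi--Yau theorem, there is a K\"ahler form $\chi\in N$ with $\chi^{[n]}=\mu/\mu(Y)$. On $G$, the Hermitian form $\alpha_t=ap+bq$ has volume form $\mu$. Let $\mathrm{Id}+S$ be the matrix of $\chi$ in an $\alpha_t$-unitary frame adapted to $p$ and $q$. Let $s_1,s_2$ be the traces of the two diagonal blocks of $S$. Then $\det(\mathrm{Id}+S)=1+o(1)$, and hence $\tr S\geq-o(1)$.

Consider the closed positive forms
$$
\hat\xi_1=a^{-1}\hat\gamma\wedge\alpha^{[k-1]},\qquad\hat\xi_2=b^{-1}\hat\beta\wedge\alpha^{[l-1]},\qquad\hat\xi=\hat\xi_1+\hat\xi_2,
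$$
and write $k_1=k$, $k_2=l$. By \eqref{eq:split}, we have $\hat\xi=\alpha_t^{[n-1]}+o(1)$ on $G$, and
\begin{equation}\label{eq:traces}
\chi\wedge\hat\xi_i=\big(k_i+s_i+o(1)(n+\tr S)\big)\mu\ \text{ on }G,\qquad\int_Y\chi\wedge\hat\xi_i=k_i+\sigma_i+o(1).
\end{equation}
Summing over $i$ gives $\int_G|\tr S|\,\mu\leq\delta+o(1)$. Let $U\subset G$ be the set where $\tr S<1$. On $U$, the eigenvalues $\lambda$ of $\mathrm{Id}+S$ lie in a compact subset of $(0,\infty)$ depending only on $n$, where $(\lambda-1)^2\leq K(\lambda-1-\log\lambda)$. Therefore
\begin{equation}\label{eq:S}
\mu(Y\setminus U)=O(\delta),\qquad\int_U|S|^2\mu=O(\delta).
\end{equation}
By \eqref{eq:traces}, $\int_Us_i\mu\leq\sigma_i+O(\delta)$ for $i=1,2$. The sum of the left sides is $O(\delta)$, and $\sigma_1+\sigma_2=\delta$. So
\begin{equation}\label{eq:sigma}
\int_Us_i\,\mu=\sigma_i+O(\delta),\qquad\sigma_i^2=O(\delta),
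\end{equation}
where the second estimate follows from the first by \eqref{eq:S} and the Cauchy--Schwarz inequality.

\smallskip
\emph{Step 3. The complement of $U$ is small for $\omega=\alpha+\chi$.}
Put $c=(1+a)^k(1+b)^l$. Expanding the determinant on $U$, we find
$$
\omega^{[n]}=c\Big(1+\frac{as_1}{1+a}+\frac{bs_2}{1+b}+O(|S|^2)\Big)\mu.
$$
By \eqref{eq:S} and \eqref{eq:sigma},
$$
\int_U\omega^{[n]}=c\Big(1+\frac{a\sigma_1}{1+a}+\frac{b\sigma_2}{1+b}\Big)+O(\delta).
$$
On the other hand, \eqref{eq:big} for the class $A+N$ and \eqref{eq:sigma} give
$$
\int_Y\omega^{[n]}\leq(1+v(N))^k(1+u(N))^l+o(1)=c\Big(1+\frac{a\sigma_1}{1+a}+\frac{b\sigma_2}{1+b}\Big)+O(\delta).
$$
Subtracting, we get
\begin{equation}\label{eq:bad}
\int_{Y\setminus U}\omega^{[n]}=O(\delta).
\end{equation}

\smallskip
\emph{Step 4. A closed form close to $ap$.}
From now on, $*$, $\Lambda$ and the $L^2$ norm $\|\cdot\|$ refer to $\omega$, and we redefine $p$ to be zero outside $U$. Since $\omega\geq\alpha$ and $\omega\geq\chi$, the forms $\hat\beta,\hat\gamma,\hat\xi,\chi^{[n-1]},p$ have pointwise norm at most $K$ on all of $Y$, by \eqref{eq:bound}. On $U$, the metrics $\omega$ and $\omega_0=(1+a)p+(1+b)q$ are uniformly equivalent to $\alpha$ and differ by $O(|S|)$. For $\omega_0$ we have
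$$
p^{[k]}=c_1*_{\omega_0}q^{[l]},\qquad c_2\Lambda_{\omega_0}^{k-1}p^{[k]}=ap,\qquad\text{where }\ c_1=\frac{(1+b)^l}{(1+a)^k},\quad c_2=\frac{a(1+a)^{k-1}}{(k-1)!}.
$$
So by \eqref{eq:split}, each of the three forms in \eqref{eq:three} below is $O(|S|)$ on $U$, and each is bounded by $K$ elsewhere. Now \eqref{eq:S} and \eqref{eq:bad} give
\begin{equation}\label{eq:three}
\|\hat\beta-c_1*\hat\gamma\|^2+\|c_2\Lambda^{k-1}\hat\beta-ap\|^2+\|\chi^{[n-1]}-\hat\xi\|^2=O(\delta).
\end{equation}

Let $\hat\beta_0$ be the harmonic part of the closed form $\hat\beta$. The exact form $\hat\beta-\hat\beta_0$ is orthogonal to $\hat\beta_0$ and to the coclosed form $*\hat\gamma$. Hence $\|\hat\beta-\hat\beta_0\|\leq\|\hat\beta-c_1*\hat\gamma\|$. As $\omega$ is K\"ahler, $h=c_2\Lambda^{k-1}\hat\beta_0$ is a harmonic real $(1,1)$-form, and \eqref{eq:three} gives
$$
\|h-ap\|^2=O(\delta).
$$
In particular, $\|h\|\leq K$ and $|\int_Yh\wedge\hat\xi|\leq K$ for small $\eta$.

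On $U$ we have $(\mathrm{Id}+S)^{-1}=\mathrm{Id}-S+O(|S|^2)$, so
$$
ap\wedge\chi^{[n-1]}=(k-s_1+O(|S|^2))\mu,\qquad ap\wedge\hat\xi=(k+o(1))\mu.
$$
By the Cauchy--Schwarz inequality, \eqref{eq:three}, \eqref{eq:S} and \eqref{eq:sigma},
$$
\int_Yh\wedge(\chi^{[n-1]}-\hat\xi)=\int_Uap\wedge(\chi^{[n-1]}-\hat\xi)+O(\delta)=-\sigma_1+O(\delta).
$$
Finally, let $\eta\to0$. The class of $\hat\xi$ tends to $\xi_t$, and the class of $\omega$ tends to the ample class $A+N$. So the classes $[h]$ stay bounded in $H^{1,1}(Y,\RR)$, and any limit point $D$ has the required properties.
\end{proof}

\begin{prop}\label{prop:gronwall}
If $A-\rho B$ and $A-\rho C$ are nef for some $0<\rho\leq1$, then $m(t)=n$ for all $t$.
\end{prop}

\begin{proof}
Put $f(t)=m(t)-n\geq0$ and fix $T>0$. Again $K$ denotes constants depending only on $n,\rho,T$. Suppose that $|t|\leq T$ and $f(t)<1$, and let $0<\eps<1-f(t)$. Take $Y$ and $N$ from Lemma~\ref{lem:approx}, and then $D$ from Proposition~\ref{prop:key}. Note that $f(t)\leq\delta\leq f(t)+\eps$. Put
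$$
\lambda=\frac n{m(t)+\eps},\qquad\zeta=N^{[n-1]}-\lambda\xi_t.
$$
Then $\zeta$ satisfies the hypothesis of Lemma~\ref{lem:L2} for $M=A+N$, and $(\zeta\cdot N)\leq n-\lambda m(t)\leq\eps$. By Siu's inequality, $(N^{[n-1]}\cdot A)N-A$ is pseudoeffective. By \eqref{eq:big}, $(N^{[n-1]}\cdot A)\leq(M^{[n]})\leq K$. So $(\zeta\cdot M)\leq K\eps$, and Lemma~\ref{lem:L2} gives $|(\zeta\cdot D)|\leq K\sqrt\eps$.

Now $N^{[n-1]}-\xi_t=\zeta-(1-\lambda)\xi_t$ with $0\leq1-\lambda\leq f(t)+\eps$. Proposition~\ref{prop:key} therefore yields
$$
|\sigma_1|+|\sigma_2|\leq K(f(t)+\sqrt\eps).
$$
For $|\tau|\leq1$ we have
$$
m(t+\tau)\leq(\xi_{t+\tau}\cdot N)=e^{-l\tau}(k+\sigma_1)+e^{k\tau}(l+\sigma_2)\leq n+\delta+\tau(k\sigma_2-l\sigma_1)+K\tau^2.
$$
Letting $\eps\to0$, we obtain
$$
f(t+\tau)+|\tau|\leq(1+K|\tau|)(f(t)+|\tau|).
$$
Given $t_0\in[-T,T]$, start from $f(0)=0$ and apply this $r$ times with $\tau=t_0/r$. For large $r$, induction shows that $f\leq e^{KT}T/r<1$ at every step. Letting $r\to\infty$ gives $f(t_0)=0$.
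\end{proof}

\subsection{Proof of Theorem~\ref{thm:eq}(1)}
By part (2), it remains to deduce (c) from (a). The N\'eron--Severi space, the nef cone and intersection numbers do not change under extensions of algebraically closed fields. So we may assume that the base field is $\mathbb C$.

For $\eps>0$, the class $A+\eps(B+C)$ satisfies (a) by Proposition~\ref{prop:factor}. After normalization, it satisfies the hypothesis of Proposition~\ref{prop:gronwall} for some $\rho$. By Proposition~\ref{prop:crit},
$$
A+\eps(B+C)=P_\eps+Q_\eps,\qquad P_\eps\cdot\beta\equiv0,\qquad Q_\eps\cdot\gamma\equiv0,
$$
with $P_\eps,Q_\eps$ nef. These classes stay bounded as $\eps\to0$. A limit point $(P,Q)$ is a pair of nef classes with $P+Q=A$, $P\cdot\beta\equiv0$ and $Q\cdot\gamma\equiv0$. Since also $B\cdot\beta\equiv0$ and $C\cdot\gamma\equiv0$, Lemma~\ref{lem:prop} gives $\nd(B+P)=k$ and $\nd(C+Q)=l$. \qed

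\begin{remark}\label{rem:lift}
Suppose that $X$ is the special fibre of a smooth projective scheme over a discrete valuation ring of mixed characteristic, and that the given nef classes are restrictions of $\RR$-divisors on this scheme. Then (a) still implies (c). Indeed, the classes are nef and satisfy (a) on the geometric generic fibre, so $A=P+Q$ there. By semicontinuity, the specialization of $aP+bQ$ has volume at least $n!$, and its intersection number with $\xi_t$ is $n$. So $m(t)=n$ on $X$, and Proposition~\ref{prop:crit} and Lemma~\ref{lem:prop} apply.
\end{remark}

\section{An application to degrees of rational maps}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
Choose a model $p_1\colon W\to X$ on which $p_2=g\circ p_1$ and $p_3=f\circ p_2$ are morphisms, and let $d=\deg p_2$. Take $A=p_2^*H$, $B_i=p_3^*H$ and $C_j=p_1^*H$. The projection formula gives
\begin{gather*}
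(A^n)=d(H^n),\qquad(\beta\cdot A^l)=d\deg_k(f),\qquad(\beta\cdot B_i\cdot A^{l-1})=d\deg_{k+1}(f),\\
(\gamma\cdot A^k)=\deg_k(g),\qquad(\beta\cdot\gamma)=\deg_k(f\circ g).
\end{gather*}
The three classes are nef and big, so all these numbers are positive and $\theta>0$. Now apply Theorem~\ref{thm:ineq} on $W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell. The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. {\em J. Algebraic Geom.}, 22:201--248, 2013.

\bibitem{BFJ} S.~Boucksom, C.~Favre, and M.~Jonsson. Differentiability of volumes of divisors and a problem of Teissier. {\em J. Algebraic Geom.}, 18:279--308, 2009.

\bibitem{Dan20} N.-B.~Dang. Degrees of iterates of rational maps on normal projective varieties. {\em Proc. Lond. Math. Soc. (3)}, 121:1268--1310, 2020.

\bibitem{dJ} A.~J.~de Jong. Smoothness, semi-stability and alterations. {\em Publ. Math. IH\'ES}, 83:51--93, 1996.

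\bibitem{DEL} J.-P.~Demailly, L.~Ein, and R.~Lazarsfeld. A subadditivity property of multiplier ideals. {\em Michigan Math. J.}, 48:137--156, 2000.

\bibitem{DS} T.-C.~Dinh and N.~Sibony. Groupes commutatifs d'automorphismes d'une vari\'et\'e k\"ahl\'erienne compacte. {\em Duke Math. J.}, 123:311--328, 2004.

\bibitem{FM} H.~Fang and B.~Ma. On a fully nonlinear elliptic equation with differential forms. {\em Adv. Math.}, 454, 2024. Numbering as in arXiv:2309.15451.

\bibitem{FX} J.~Fu and J.~Xiao. Relations between the K\"ahler cone and the balanced cone of a K\"ahler manifold. {\em Adv. Math.}, 263:230--252, 2014.

\bibitem{Hu26} J.~Hu. On the kernels of Lefschetz operators. {\em arXiv:2610.12091}, 2026.

\bibitem{HX} J.~Hu and J.~Xiao. Intersection theoretic inequalities via Lorentzian polynomials. {\em arXiv:2304.04191}, 2023.

\bibitem{HMWX} J.~Huh, M.~Micha{\l}ek, B.~Wang, and J.~Xiao. Correlation inequalities for volume polynomials. {\em arXiv:2610.34562}, 2026.

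\bibitem{JL} C.~Jiang and Z.~Li. Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies. {\em Math. Z.}, 305(2):Paper No.~26, 2023.

\bibitem{KM} J.~Koll\'ar and S.~Mori. {\em Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem{Laz} R.~Lazarsfeld. {\em Positivity in algebraic geometry. I, II}. Springer-Verlag, Berlin, 2004.

\bibitem{LM} R.~Lazarsfeld and M.~Musta\c{t}\u{a}. Convex bodies associated to linear series. {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 42:783--835, 2009.

\bibitem{LX17} B.~Lehmann and J.~Xiao. Correspondences between convex geometry and complex geometry. {\em \'Epijournal G\'eom. Alg\'ebrique}, 1:Art.~6, 2017.

\bibitem{LX19} B.~Lehmann and J.~Xiao. Positivity functions for curves on algebraic varieties. {\em Algebra Number Theory}, 13:1243--1279, 2019.

\bibitem{Li26} E.~Li. Hodge--Riemann relations for $m$-positive and generalized $m$-positive forms. {\em arXiv:2611.03124}, 2026.

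\bibitem{Pop16} D.~Popovici. Sufficient bigness criterion for differences of two nef classes. {\em Math. Ann.}, 364:649--655, 2016.

\bibitem{Tak} S.~Takagi. Fujita's approximation theorem in positive characteristics. {\em J. Math. Kyoto Univ.}, 47:179--202, 2007.

\bibitem{Tom} M.~Toma. A note on the cone of mobile curves. {\em C. R. Math. Acad. Sci. Paris}, 348:71--73, 2010.

\bibitem{Tru} A.~Trusiani. Multipoint Okounkov bodies. {\em arXiv:1804.02306}, 2018.

\bibitem{WN} D.~Witt Nystr\"om. Duality between the pseudoeffective and the movable cone on a projective manifold. With an appendix by S.~Boucksom. {\em J. Amer. Math. Soc.}, 32:675--689, 2019.

\bibitem{Xia15} J.~Xiao. Weak transcendental holomorphic Morse inequalities on compact K\"ahler manifolds. {\em Ann. Inst. Fourier (Grenoble)}, 65:1367--1379, 2015.

\bibitem{Yau} S.-T.~Yau. On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation. I. {\em Comm. Pure Appl. Math.}, 31:339--411, 1978.

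\end{thebibliography}

\end{document}
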